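\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\RP}{\mathbb{R}}
\newcommand{\LP}{\mathbb{L}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\da}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\newtheorem{propo}{PROPOSITION}[section]
\newtheorem{lemma}[propo]{LEMMA}
\newtheorem{theorem}[propo]{THEOREM}
\newtheorem{example}[propo]{EXAMPLE}
\newtheorem{corol}[propo]{COROLLARY}

\title{Almost perfect Ehresmann semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones proved that every restriction semigroup has an almost perfect cover, and that the almost perfect restriction semigroups are the $W$-products of semilattices by monoids. We extend both halves of his theorem to all Ehresmann semigroups. The monoid now acts by binary relations on a poset, which enters as a third parameter, and the cover may be taken to be a semigroup of binary relations.

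A finite Ehresmann semigroup need not have a finite cover of this kind. We give a necessary and sufficient condition for one to exist, which can be tested in polynomial time. The same condition describes the pseudovariety generated by the finite monoids of binary relations with domain and range. We also determine when the third parameter can be omitted, and show that an Ehresmann semigroup has a strictly proper cover, in the sense of Kudryavtseva and Laan, if and only if it satisfies a single identity.
\end{abstract}

\section{Introduction}\label{intro}

A theorem of McAlister type has two halves: each semigroup in some class has a cover of a special kind, and the semigroups of that kind are exactly the results of some construction. For restriction semigroups, Jones \cite[Theorem 1.1]{J} proved such a theorem in which the special semigroups are the {\em almost perfect\/} ones. These are the proper restriction semigroups whose least monoid congruence $\sigma$ is perfect. His construction is the product $W(T,Y)$ formed from a monoid $T$ acting on a semilattice $Y$ by isomorphisms between ideals. The same class was found independently by Kudryavtseva \cite{K}. Gould, Hartmann and Szendrei \cite{GHS} later obtained covers that embed in semidirect products of semilattices by groups.

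All of this work depends on the ample identities, which allow a projection to be moved to either end of a product. Ehresmann semigroups \cite{L}, whose basic example is the monoid $B_X$ of binary relations on a set $X$, need not satisfy them. Branco, Gomes and Gould \cite{BGG} (see also \cite{BGGW}) call an Ehresmann monoid {\em strongly $T$-proper\/} if it is generated by its projections and a submonoid $T$ that $\sigma$ separates, and they construct a cover of that type. Kudryavtseva and Laan \cite{KL} describe the same cover by paths in a labelled graph, and prove a structure theorem for a class of proper Ehresmann semigroups defined by unique matching factorizations. Gomes, Gould and Wang \cite{GGW} have recently proved a $P$-theorem in the one-sided case. The covers of \cite{BGG,KL} lie over free monoids, so they are infinite even when the given semigroup is finite.

We extend Jones's theorem to Ehresmann semigroups and find the exact limits of its finite and two-parameter forms. To state the result, write $a\preceq b$ if $a$ can be reached from $b$ by repeatedly inserting a projection into a factorization, and call a semigroup {\em ordered\/} if $\preceq$ is antisymmetric. An Ehresmann monoid is {\em perfect\/} if it is ordered and strongly $T$-proper for some $T$. The corresponding notion for semigroups, {\em almost perfect}, is defined in Section~\ref{perfection}. For restriction semigroups both notions are those of \cite{J}.

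Now let $T$ be a monoid, $X$ a nonempty poset, and $t\mapsto\alpha_t$ a semigroup homomorphism $T\to B_X$ for which $\alpha_1$ is the relation $\geq$. Let $Y$ be a family of subsets of $X$, closed under finite nonempty intersections, each of which is a union of connected components of $X$. Write $\Delta R$ and $\nabla R$ for the domain and range of a relation $R$, write $AR$ and $RA$ for the image and preimage of a set $A$, and let $\iota_A$ be the identity relation on $A$. We call $(T,X,Y)$ a {\em $W$-triple\/} if, for every $t\in T$:
\begin{enumerate}[(W1)]
\item some member of $Y$ is contained in $\Delta\alpha_t$;
\item if $A\in Y$ and $A\subseteq\Delta\alpha_t$ then $A\alpha_t\in Y$, and if $B\in Y$ and $B\subseteq\nabla\alpha_t$ then $\alpha_tB\in Y$.
\end{enumerate}
The {\em $W$-product\/} $W(T,X,Y)$ is the subsemigroup of $T\times B_X$ generated by the pairs $(t,\iota_A\alpha_t)$ and $(t,\alpha_t\iota_B)$, with $A$ and $B$ as in (W2). Its unary operations are
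\[(t,R)^+=(1,\iota_{\Delta R}\,\alpha_1),\qquad (t,R)^*=(1,\iota_{\nabla R}\,\alpha_1).\]

Finally, for an Ehresmann semigroup $S$, let $\Gamma(S)$ be the submonoid of $(S^1)^3$ generated by the triples $(x,x,x)$, $(e,e,1)$ and $(e,1,1)$, where $x\in S$ and $e$ is a projection. The {\em sandwich condition\/} on $S$ is:
\begin{equation}\label{sandwich}
azb=ab\ \text{ and }\ bza=ba\quad\text{whenever $(a,z,b)\in\Gamma(S)$, $a^2=a$ and $b^2=b$.}
\end{equation}

\begin{theorem}\label{main}
{\rm (Theorems~\ref{W}, \ref{converse}, \ref{finite} and \ref{two}, Corollary~\ref{relational})}
\begin{enumerate}
\item Up to isomorphism, the almost perfect Ehresmann semigroups are exactly the products $W(T,X,Y)$. The perfect monoids are exactly those products in which $\Delta\alpha_t\in Y$ for all $t$.
\item Each Ehresmann semigroup {\rm[}monoid{\rm]} has an almost perfect {\rm[}perfect{\rm]} cover on which $\sigma$ is a perfect congruence, and which embeds in some $B_X$, with the unary operations represented by domain and range.
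\item A finite Ehresmann semigroup has a finite almost perfect cover if and only if it satisfies the sandwich condition. The cover may then be chosen as in 2, with $X$ finite.
\item An Ehresmann semigroup has a cover in which each element $a$ is determined by $a^+$, $a\sigma$ and $a^*$ if and only if it satisfies
\begin{equation}\label{identity}
xy^+z=(xy^+z)^+\,xz\,(xy^+z)^*.
\end{equation}
The cover may then be chosen almost perfect, finite if the semigroup is finite, and with the semilattice of projections itself as the set $X$.
\end{enumerate}
\end{theorem}

Restriction semigroups satisfy (\ref{identity}), and for them parts 1 and 4 give Jones's theorem (Section~\ref{restriction}). One would like part 3 to hold without any condition, but there is a counterexample with ten elements (Example~\ref{ten}). Covers as in part 4 are called {\em strictly proper\/} in \cite{KL}, which closes with open questions about that property. We show in Example~\ref{relation} that such covers need not exist, and that no free Ehresmann semigroup is strictly proper.

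The bare existence of an infinite cover in part 2 is in substance due to \cite{BGG,KL}: Proposition~\ref{paths} uses the paths of \cite{KL}. What part 2 adds is the representation by relations. Several other ideas have earlier sources. The construction in Proposition~\ref{ST} is modelled on the covers $S_{T,R}$ of \cite{J}. The representation in Section~\ref{represent} adapts Zaretskii's representation of ordered semigroups \cite{Z}. Jackson and Mikul\'as \cite{JM} used the absence of nontrivial factorizations of projections to represent free algebras with domain and range. Compatible orders on Ehresmann semigroups, and the identity (\ref{identity}), were studied by Stokes \cite{St}. Part 3 is analogous to the theorem of Straubing and Th\'erien \cite{STh} that finite $\mathcal J$-trivial monoids are images of finite ordered monoids in which the identity is greatest. Its proof uses alternating chains of words, as Stern \cite{Stern} did for piecewise testable languages.

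\section{Preliminaries}\label{prelim}

An {\em Ehresmann semigroup\/} is a biunary semigroup $(S,\cdot,{}^+,{}^*)$ satisfying
\[x^+x=x,\quad (x^+y^+)^+=x^+y^+=y^+x^+,\quad (xy)^+=(xy^+)^+,\quad (x^+)^*=x^+\]
and the dual identities. It is a {\em restriction semigroup\/} if it also satisfies the ample identity $xy^+=(xy)^+x$ and its dual. The {\em projections\/} $a^+$ form a semilattice $P=P_S$, and we put $e\da=\{f\in P:f\leq e\}$. We use without comment the facts that $(ea)^+=ea^+$ for $e\in P$, that $(ab)^+\leq a^+$, and their duals. The semigroup is a monoid exactly when $P$ has a greatest element.

Maps are written on the right, and homomorphisms between Ehresmann semigroups respect both unary operations. A {\em cover\/} of $S$ is an Ehresmann semigroup with a homomorphism onto $S$ that separates projections. The least congruence identifying all projections is $\sigma$. It is {\em perfect\/} if $(a\sigma)(b\sigma)=(ab)\sigma$ as sets, for all $a,b$. We write $a\mathrel{\HP}b$ if $a^+=b^+$ and $a^*=b^*$, and $\iota$ denotes the equality relation.

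A plain monoid is regarded as an Ehresmann monoid with one projection. The monoid $B_X$ is Ehresmann, with $R^+=\iota_{\Delta R}$ and $R^*=\iota_{\nabla R}$.

\subsection{The insertion order}

Let $\preceq$ be the reflexive and transitive relation on $S^1$ generated by the pairs $(aeb,ab)$, with $a,b\in S^1$ and $e\in P$. It is compatible with multiplication and is preserved by homomorphisms. For $a,b\in S$,
\[a\preceq b\quad\text{implies}\quad a\mathrel{\sigma}b,\quad a^+\leq b^+,\quad a^*\leq b^*.\]
We call $S$ {\em ordered\/} if $\preceq$ is antisymmetric on $S$, or equivalently on $S^1$. The words `below' and `greatest', applied to elements of $S$, refer to $\preceq$.

If $S$ admits any compatible partial order in which $ea$ and $ae$ lie below $a$, for all $a\in S$ and $e\in P$, then $S$ is ordered. Thus $B_X$ is ordered. So are plain monoids, and subalgebras and direct products of ordered semigroups. In a restriction semigroup $aeb=(ae)^+ab$, so $\preceq$ is the natural partial order.

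\subsection{The Munn representation by relations}

For $a\in S$, put
\[a\theta=\{(e,f)\in P\times P: e\leq(af)^+\text{ and }f\leq(ea)^*\}.\]
This is a relational form of the Munn-type representation of Gomes and Gould \cite{GG}.

\begin{lemma}\label{munn}
Let $a,b\in S$ and $e,f\in P$.
\begin{enumerate}[(i)]
\item $e\theta=\iota_{e\da}$. If $e\leq a^+$ then $(e,(ea)^*)\in a\theta$, and dually. Hence $\Delta(a\theta)=a^+\da$ and $\nabla(a\theta)=a^*\da$.
\item If $(e,f)\in(ab)\theta$ and $g=(ea)^*(bf)^+$, then $(e,g)\in a\theta$ and $(g,f)\in b\theta$.
\item $\theta:S\to B_P$ is a homomorphism, and $a\preceq b$ implies $a\theta\subseteq b\theta$.
\item The kernel $\mu$ of $\theta$ is the greatest congruence that separates projections, and $\mu\subseteq\HP$.
\end{enumerate}
\end{lemma}

\proof (i) The first statement is immediate. If $e\leq a^+$ then $e=(ea(ea)^*)^+\leq(a(ea)^*)^+$.

(ii) We have $e=(eabf)^+=(ea(bf)^+)^+=(eag)^+\leq(ag)^+$, and $g\leq(ea)^*$. So $(e,g)\in a\theta$. The other statement is dual.

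(iii) If $(e,g)\in a\theta$ and $(g,f)\in b\theta$, then $e\leq(ag)^+\leq(a(bf)^+)^+=(abf)^+$, and dually $f\leq(eab)^*$. With (i) and (ii), this shows that $\theta$ is a homomorphism. It therefore takes $\preceq$ to inclusion.

(iv) By (i), $\mu$ separates projections and lies in $\HP$. If $a$ and $b$ are related by a congruence that separates projections, then $(af)^+=(bf)^+$ and $(ea)^*=(eb)^*$ for all $e,f$. Hence $a\theta=b\theta$.\eop

If $N$ is a cover of $S$ and we identify $P_N$ with $P_S$, then an element of $N$ and its image in $S$ have the same relation under $\theta$.

\section{Perfection and almost perfection}\label{perfection}

We call an Ehresmann semigroup $S$ {\em almost perfect\/} if the following hold.
\begin{enumerate}[({A}1)]
\item $S$ is ordered, and each element that is $\sigma$-related to a projection lies below a projection.
\item For each $a\in S$, the sets $a^+(a\sigma)$ and $(a\sigma)a^*$ have greatest elements. These elements, called {\em tops}, generate $S$ as a semigroup.
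\item For all $a,b\in S$, each element of $(ab)\sigma$ lies below an element of $(a\sigma)(b\sigma)$.
\end{enumerate}
An almost perfect monoid is {\em perfect\/} if each of its $\sigma$-classes has a greatest element.

Recall that a restriction semigroup is {\em proper\/} if each element $a$ is determined by $a\sigma$ and $a^+$, and also by $a\sigma$ and $a^*$. The next result reconciles our definitions with those of \cite{J} and of Section~\ref{intro}.

\begin{propo}\label{agree}
{\rm(1)} A restriction semigroup satisfies {\rm(A1)--(A3)} if and only if it is proper and $\sigma$ is perfect.

{\rm(2)} An Ehresmann monoid is perfect if and only if it is ordered and strongly $T$-proper for some submonoid $T$.
\end{propo}

\proof (1) In a restriction semigroup, $a\preceq b$ means that $a=a^+b$. Assume (A2), and let $m$ be the greatest element of $a^+(a\sigma)$. Then $a=a^+m=m$. So $m$ determines $a$, while $m$ depends only on $a^+$ and $a\sigma$. With the dual argument, this shows that $S$ is proper.

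Conversely, let $S$ be proper. If $b\in a^+(a\sigma)$, then $b=b^+a\preceq a$. Dually $a$ is greatest in $(a\sigma)a^*$, so (A2) holds. If $b$ is $\sigma$-related to a projection then $b=b^+$, so (A1) holds. Finally, $(a\sigma)(b\sigma)$ is closed under left multiplication by projections, so (A3) says that $\sigma$ is perfect.

(2) Let $M$ be perfect, and let $m_t$ be the greatest element of the class $t$. By (A1), $m_1=1$. By (A3), $m_{tu}\preceq m_tm_u$, so equality holds. Thus the $m_t$ form a submonoid that $\sigma$ separates. The tops have the form $em_t$ or $m_te$, so this submonoid and $P$ generate $M$.

Conversely, let $M$ be ordered and strongly $T$-proper. Deleting the projections from an expression for $a$ shows that $a$ lies below the unique element $m$ of $T\cap a\sigma$. So $T$ consists of the greatest elements of the $\sigma$-classes, which gives (A1) and (A3). The tops are the elements $a^+m$ and $ma^*$, and these include all members of $P\cup T$.\eop

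\section{Almost perfect covers}\label{covers}

We construct covers in two steps: first an ordered cover, and then an almost perfect cover of that. We describe the second step first.

Let $S$ be an Ehresmann semigroup. Under multiplication of subsets, the sets
\begin{equation}\label{blocks}
Px_1Px_2P\cdots Px_nP\qquad(n\geq1,\ x_i\in S)
\end{equation}
form a semigroup. Let $T$ be this semigroup with a new identity $1$ adjoined. Put $A_1=P$, and $A_t=t$ for $t\neq1$. Then $A_tA_u=A_{tu}$ for all $t,u\in T$. Define
\[\widehat S=\{(a,t)\in S\times T:a\in A_t\}.\]

\begin{propo}\label{ST}
The semigroup $\widehat S$ is a cover of $S$, finite if $S$ is finite. Its $\sigma$-classes are the sets $A_t\times\{t\}$, and $\sigma$ is perfect. If $\widehat S$ is ordered, in particular if $S$ is ordered, then $\widehat S$ is almost perfect, and it is perfect when $S$ is a monoid.
\end{propo}

\proof Clearly $\widehat S$ is an Ehresmann subsemigroup of $S\times T$, with projections $(e,1)$. It contains $\hat x=(x,PxP)$ for each $x\in S$, so it covers $S$.

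Let $t$ be the set (\ref{blocks}). Each element of $A_t\times\{t\}$ is obtained from $m=\hat x_1\cdots\hat x_n$ by inserting projections. It therefore lies below $m$ and is $\sigma$-related to $m$. Since the map onto $T$ identifies all projections, the $\sigma$-classes are as stated. The equation $A_tA_u=A_{tu}$ now says that $\sigma$ is perfect, which implies (A3).

Suppose that $\widehat S$ is ordered. The projections form a $\sigma$-class, so (A1) holds and each projection is a top. For $t\neq1$ and $a\in A_t\times\{t\}$, the elements $a^+m$ and $ma^*$ are the greatest elements required in (A2). Each $\hat x$ is therefore a top, and so the tops generate $\widehat S$. If $S$ is a monoid, the class of projections also has a greatest element.\eop

Note that in this monoid $T$, the equation $tu=1$ forces $t=u=1$. We call a monoid with that property {\em conical}.

For the first step, let $F$ be the free semigroup on the letters $\bar a$, $a\in S$, and let $\varphi:F\to S$ be evaluation. The next lemma will be used again in Section~\ref{finitecovers}.

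\begin{lemma}\label{kappa}
Let $\kappa$ be a homomorphism from $F$ to a semigroup of sets whose multiplication is compatible with inclusion. Suppose that, for all $w,w'\in F$ and $e,f\in P$:
\begin{enumerate}[(i)]
\item $(\bar e\bar f)\kappa=\overline{ef}\,\kappa$;
\item $(\bar ew)\kappa\subseteq w\kappa$, with equality if $e=(w\varphi)^+$, and dually;
\item $w\kappa=w'\kappa$ implies $w\varphi=w'\varphi$.
\end{enumerate}
Then $N=F\kappa$ can be given the structure of an ordered cover of $S$.
\end{lemma}

\proof By (iii), $\varphi$ induces a semigroup homomorphism $\beta$ of $N$ onto $S$. By (i), the elements $\bar e\kappa$ form a subsemigroup that $\beta$ maps isomorphically onto $P$. Let $n^+$ and $n^*$ be the elements of this subsemigroup that map to $(n\beta)^+$ and $(n\beta)^*$.

By (ii), $n^+n=n=nn^*$. Each remaining axiom equates two elements of that subsemigroup, and so it holds because it holds in $S$. By (ii) again, $\preceq$ is contained in inclusion, so $N$ is ordered.\eop

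\begin{propo}\label{paths} {\rm(cf.\ \cite[Theorem 4.1]{KL})}
Every Ehresmann semigroup has an ordered cover.
\end{propo}

\proof A {\em path\/} is a sequence $(e_0,a_1,e_1,\dots,a_n,e_n)$, where $n\geq0$, $e_i\in P$, $a_i\in S\setminus P$ and $(e_{i-1},e_i)\in a_i\theta$. Its {\em value\/} is $e_0a_1e_1\cdots a_ne_n$. Two paths may be concatenated when the first ends where the second starts, and this makes the sets of paths into a semigroup. Define $\kappa$ on letters by
\[\bar e\kappa=\{(f):f\leq e\}\quad(e\in P),\qquad
\bar a\kappa=\{(e,a,f):(e,f)\in a\theta\}\quad(a\notin P).\]
Since $\theta$ is a homomorphism, the pairs of endpoints of the paths in $w\kappa$ form the relation $(w\varphi)\theta$. Conditions (i) and (ii) of Lemma~\ref{kappa} follow.

All paths in $w\kappa$ have the same sequence $a_1,\dots,a_n$, and we compare them vertex by vertex. Let $(e,f)\in(w\varphi)\theta$. We claim that among the paths in $w\kappa$ that start in $e\da$ and end in $f\da$ there is a greatest, that it runs from $e$ to $f$, and that its value is $e(w\varphi)f$.

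This is clear for a letter. Let $w=uv$, and put $a=u\varphi$, $b=v\varphi$ and $g=(ea)^*(bf)^+$. By Lemma~\ref{munn}(ii) and induction, there are greatest paths $\pi_1\in u\kappa$ for $(e,g)$ and $\pi_2\in v\kappa$ for $(g,f)$. The value of $\pi_1\pi_2$ is $eagbf=eabf$. Any competing path is a concatenation $\pi_1'\pi_2'$, with $\pi_1'\in u\kappa$ and $\pi_2'\in v\kappa$. Its junction lies below both $(ea)^*$ and $(bf)^+$, and hence below $g$. So each $\pi_i'$ lies below $\pi_i$, which proves the claim.

Taking $e=(w\varphi)^+$ and $f=(w\varphi)^*$, we see that $w\kappa$ has a greatest path, whose value is $w\varphi$. This gives (iii).\eop

\section{The general $W$-product}\label{product}

Let $(T,X,Y)$ be a $W$-triple, as in Section~\ref{intro}. Denote the generators of $W=W(T,X,Y)$ by
\[\ell(A,t)=(t,\iota_A\alpha_t)\quad(A\subseteq\Delta\alpha_t),\qquad
r(t,B)=(t,\alpha_t\iota_B)\quad(B\subseteq\nabla\alpha_t),\]
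where $A,B\in Y$. Since $A$ is a union of components, $\iota_A\alpha_1=\alpha_1\iota_A$. We write $\eps_A$ for $\ell(A,1)=r(1,A)$.

\begin{theorem}\label{W}
The product $W$ is an almost perfect Ehresmann semigroup, with $P_W\cong Y$ and $W/\sigma\cong T$. If $\Delta\alpha_t\in Y$ for all $t$, then $W$ is a perfect monoid.
\end{theorem}

\proof We first show that if $(t,R)\in W$ and $C\in Y$, then
\[R\subseteq\alpha_t,\qquad\alpha_1R=R=R\alpha_1,\qquad \Delta R,\ \nabla R,\ CR,\ RC\in Y.\]
For $R=\iota_A\alpha_t$ the first two statements are clear. The four sets are $A$, $A\alpha_t$, $(C\cap A)\alpha_t$ and $A\cap\alpha_t(C\cap A\alpha_t)$, and they belong to $Y$ by (W2). The other generators are treated dually. All the statements pass to products, since $\Delta(RR')=R(\Delta R')$ and $\nabla(RR')=(\nabla R)R'$.

So the unary operations are well defined, and
\[\eps_A(t,R)=(t,\iota_AR),\qquad(t,R)\eps_A=(t,R\iota_A),\qquad\eps_A\eps_B=\eps_{A\cap B}.\]
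The Ehresmann identities now follow from those in $B_X$, and $P_W\cong Y$. If $(t,R)\preceq(u,R')$ then $t=u$ and $R\subseteq R'$, so $W$ is ordered.

Next let $w=(t,R)\in W$, with $A=\Delta R$ and $B=\nabla R$. We claim that
\begin{equation}\label{below}
w\preceq(t,\iota_A\alpha_t\iota_B)=\ell(A,t)\eps_B=\eps_A\,r(t,B).
\end{equation}
For a generator, equality holds. Suppose that $w=w_1w_2$, where $w_i=(t_i,R_i)$ satisfies the claim. Since $A\subseteq\Delta R_1$, we have $\eps_Aw_1\preceq\eps_A\ell(\Delta R_1,t_1)=\ell(A,t_1)$. Dually $w_2\eps_B\preceq r(t_2,B)$. Hence
\[w=\eps_Aw_1w_2\eps_B\preceq\ell(A,t_1)\,r(t_2,B)=(t,\iota_A\alpha_t\iota_B).\]

By (\ref{below}), $w$ is $\sigma$-related to $\ell(A,t)$. Any two elements $\ell(A,t)$ and $\ell(A',t)$ lie above $\ell(A\cap A',t)$, so they are $\sigma$-related. The map $W\to T$ identifies all projections, so its kernel is exactly $\sigma$. It is surjective by (W1).

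Taking $t=1$ in (\ref{below}) gives (A1). An element of $\eps_A(w\sigma)$ has some domain $A'\subseteq A$, and so it lies below $\ell(A',t)=\eps_{A'}\ell(A,t)$. Thus $\ell(A,t)$ is the greatest element of $\eps_A(w\sigma)$. With the dual statement, this shows that the tops are the generators, giving (A2). If $t=t_1t_2$ is any factorization, then $A\subseteq\Delta\alpha_{t_1}$ and $B\subseteq\nabla\alpha_{t_2}$. So (\ref{below}) reads $w\preceq\ell(A,t_1)r(t_2,B)$, giving (A3).

Finally, if $\Delta\alpha_t\in Y$ for all $t$, then $\eps_X$ is an identity element and $\ell(\Delta\alpha_t,t)$ is the greatest element of its $\sigma$-class.\eop

\section{Representing almost perfect semigroups as $W$-products}\label{represent}

Throughout this section $S$ is almost perfect and $T=S/\sigma$. Let $X$ be a poset, with order relation $\geq$ denoted by $\pi$. Let $\lambda:X\to P$ be a surjection that is constant on components. Put $X_e=\{p\in X:p\lambda\leq e\}$ and $Y=\{X_e:e\in P\}$. Then $e\mapsto X_e$ is an isomorphism of $P$ onto $(Y,\cap)$.

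Call a semigroup homomorphism $\rho:S\to B_X$ {\em admissible\/} if it is injective on each $\sigma$-class and, for $a\in S$ and $e\in P$,
\[\Delta(a\rho)=X_{a^+},\qquad\nabla(a\rho)=X_{a^*},\qquad e\rho=\iota_{X_e}\pi.\]
In that case $\pi(a\rho)=(a^+\rho)(a\rho)=a\rho$, and dually. Hence
\begin{equation}\label{restrict}
(ea)\rho=\iota_{X_e}(a\rho),\qquad(ae)\rho=(a\rho)\iota_{X_e},
\end{equation}
and so $a\preceq b$ implies $a\rho\subseteq b\rho$.

\begin{lemma}\label{admissible}
Let $\rho$ be admissible, and put $\alpha_t=\bigcup_{a\in t}a\rho$. Then $(T,X,Y)$ is a $W$-triple, and $a\mapsto(a\sigma,a\rho)$ is an isomorphism of $S$ onto $W(T,X,Y)$. If $S$ is a perfect monoid, then $\Delta\alpha_t\in Y$ for all $t$.
\end{lemma}

\proof Since $\rho$ preserves order, (A3) gives $\alpha_t\alpha_u=\alpha_{tu}$, and (A1) gives $\alpha_1=\bigcup_{e\in P}e\rho=\pi$. For $a\in t$ we have $X_{a^+}\subseteq\Delta\alpha_t$, so (W1) holds.

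Suppose that $X_e\subseteq\Delta\alpha_t$. A point with label $e$ lies in $\Delta(a\rho)$ for some $a\in t$, so $e\leq a^+$. Then $ea\in t$ and $(ea)^+=e$. By (A2), the set $\{eb:b\in t\}$ has a greatest element $m$. By (\ref{restrict}),
\[\iota_{X_e}\alpha_t=\bigcup_{b\in t}(eb)\rho=m\rho.\]
So $X_e\alpha_t=X_{m^*}\in Y$ and $\ell(X_e,t)=(m\sigma,m\rho)$. With the dual argument, this proves (W2).

Every top arises in one of these two ways. Hence the injective semigroup homomorphism $a\mapsto(a\sigma,a\rho)$ maps the tops onto the generators of $W(T,X,Y)$, and so maps $S$ onto $W(T,X,Y)$. It respects the unary operations by admissibility. If the class $t$ has a greatest element $m$, then $\alpha_t=m\rho$, whose domain is $X_{m^+}$.\eop

\begin{theorem}\label{converse}
Every almost perfect Ehresmann semigroup $S$ is isomorphic to a product $W(T,X,Y)$, with $T=S/\sigma$, $Y\cong P$ and $|X|\leq|S|+|P|$. If $S$ is a perfect monoid, then $\Delta\alpha_t\in Y$ for all $t$. Further:
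\begin{enumerate}
\item if $T$ is conical, then $X$ may be taken to be an antichain, and $S$ embeds in the Ehresmann monoid $B_X$;
\item if $\sigma\cap\mu=\iota$, then $X$ may be taken to be the set $P$, ordered as an antichain, with $Y$ the family of principal ideals of the semilattice $P$.
\end{enumerate}
\end{theorem}

\proof By Lemma~\ref{admissible}, it is enough to find admissible maps. For 2, take $\rho=\theta$ and apply Lemma~\ref{munn}.

In general, let $X$ be the disjoint union of $S$ and a copy $P'=\{e':e\in P\}$ of $P$. Put $c\lambda=c^*$ for $c\in S$, and $e'\lambda=e$. Declare that $(p,q)\in a\rho$ when $(p\lambda,q\lambda)\in a\theta$ and
\[\text{either}\quad p\in P',\qquad\text{or}\quad p,q\in S\ \text{ and }\ q\preceq pa.\]
Declare that $(p,q)\in\pi$ when $p\lambda=q\lambda$ and either $p\in P'$, or $p,q\in S$ and $q\preceq p$. Since $S$ is ordered, $\pi$ is a partial order. By Lemma~\ref{munn}(i), $e\rho=\iota_{X_e}\pi$.

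The inclusion $(a\rho)(b\rho)\subseteq(ab)\rho$ follows from Lemma~\ref{munn}(iii) and the compatibility of $\preceq$. For the reverse inclusion, let $(p,q)\in(ab)\rho$, and put $e=p\lambda$, $f=q\lambda$ and $g=(ea)^*(bf)^+$. By Lemma~\ref{munn}(ii), $(e,g)\in a\theta$ and $(g,f)\in b\theta$. If $p\in P'$, then $(p,g')\in a\rho$ and $(g',q)\in b\rho$. If $p\in S$, put $c=pa(bf)^+$. Then $c^*=g$ and $c\preceq pa$, and
\[q=qf\preceq pabf=cbf\preceq cb.\]
So $(p,c)\in a\rho$ and $(c,q)\in b\rho$. Thus $\rho$ is a semigroup homomorphism.

We now use Lemma~\ref{munn}(i). It gives $\Delta(a\rho)\subseteq X_{a^+}$ and $\nabla(a\rho)\subseteq X_{a^*}$. If $p\lambda=e\leq a^+$, then $a\rho$ relates $p$ to $pa$ when $p\in S$, and to $((ea)^*)'$ when $p\in P'$. If $q\lambda=f\leq a^*$, then $a\rho$ relates $((af)^+)'$ to $q$. So both inclusions are equalities.

Finally, $a\rho$ contains the pair $(a^+,a)$ of points of $S$. If $a\rho=b\rho$, it follows that $a\preceq a^+b\preceq b$, and symmetrically $b\preceq a$. So $\rho$ is injective, and hence admissible.

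To prove 1, let $T$ be conical. By (A1), the greatest element of $e(e\sigma)$ is $e$, and dually. So the tops in the identity class of $T$ are projections. Any element of that class is a product of tops from that class, so the class is $P$. Hence a product with a factor outside $P$ lies outside $P$.

Now order $X$ as an antichain, and define $a\rho'=a\rho$ for $a\notin P$ and $e\rho'=\iota_{X_e}$ for $e\in P$. By (\ref{restrict}), $\rho'$ is a homomorphism of Ehresmann semigroups. It is injective on $P$ and on $S\setminus P$. For $a\notin P$, the relation $a\rho'$ contains $((a^+)',a)$ and so is not a projection. Thus $\rho'$ is an admissible embedding.\eop

\begin{corol}\label{relational}
Each Ehresmann semigroup {\rm[}monoid{\rm]} $S$ has an almost perfect {\rm[}perfect{\rm]} cover on which $\sigma$ is perfect and which embeds in some $B_X$. If $S$ has a finite ordered cover, then both this cover and $X$ may be taken to be finite.
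\end{corol}

\proof Take an ordered cover $N$, by Proposition~\ref{paths} or by hypothesis. Apply Proposition~\ref{ST} to $N$, and then Theorem~\ref{converse}(1) to $\widehat N$.\eop

\section{Finite covers}\label{finitecovers}

For words $w,w'\in F$, write $w\sqsupseteq w'$ if $w'$ is obtained from $w$ by inserting zero or more letters $\bar e$ with $e\in P$. This implies $w'\varphi\preceq w\varphi$. We say that $S$ has {\em bounded alternation\/} if there is an integer $k$ such that every chain $w_1\sqsupseteq\dots\sqsupseteq w_k$ has two consecutive terms with the same value in $S$.

\begin{theorem}\label{finite}
The following are equivalent for a finite Ehresmann semigroup $S$:
\begin{enumerate}[(i)]
\item $S$ has a finite almost perfect cover;
\item $S$ has a cover that embeds in $B_X$ for some finite set $X$;
\item $S$ is a homomorphic image of a finite ordered Ehresmann semigroup;
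\item $S$ satisfies the sandwich condition {\rm(\ref{sandwich})};
\item $S$ has bounded alternation.
\end{enumerate}
When they hold, $S$ has a finite cover with all the properties in Corollary~\ref{relational}.
\end{theorem}

\proof Each of (i) and (ii) implies (iii).

(iii) $\Rightarrow$ (iv). Let $N$ be finite and ordered, with $S$ as an image. Let $(a,z,b)\in\Gamma(S)$, with $a$ and $b$ idempotent. Lifting the generators of $\Gamma(S)$, we obtain preimages $a_0\preceq z_0\preceq b_0$ in $N^1$. Choose $n$ so that $u=a_0^n$ and $v=b_0^n$ are idempotent, and put $y=a_0^{n-1}z_0$. Then $u\preceq y\preceq v$, so
\[uv=uuv\preceq uyv\preceq uvv=uv.\]
Hence $uyv=uv$, and the image of this equation is $azb=ab$. The other equation is dual.

(iv) $\Rightarrow$ (v). Suppose that $w_1\sqsupseteq\dots\sqsupseteq w_k$ is a chain in which consecutive values differ. We derive a contradiction when $k$ is large in terms of $|S|$.

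Pass from $w_1$ to $w_k$, through all the $w_j$, by inserting one letter at a time. For a position $i$ of $w_k$, let $\tau(i)\geq1$ be the step at which its letter was inserted, and put $\tau(i)=0$ for the letters of $w_1$. Call $i$ {\em critical\/} if its insertion changed the value of the word. There are at least $k-1$ critical positions.

For an interval $I$ of positions and an integer $s\geq0$, let $I(s)\in S^1$ be the product, in order, of the letters at those positions $i\in I$ with $\tau(i)\leq s$. Reading $I$ one letter at a time shows that
\begin{equation}\label{times}
(I(s''),I(s'),I(s))\in\Gamma(S)\qquad\text{whenever }s\leq s'\leq s''.
\end{equation}

By the Erd\H os--Szekeres theorem, there is a long sequence of critical positions $i_1<i_2<\cdots$ along which $\tau$ is monotone. The sandwich condition is self-dual, so by symmetry we may assume that $\tau$ increases along it. Put $s_p=\tau(i_p)$ and $I_{pq}=\{i:i_p<i\leq i_q\}$. Colour each triple $p<q<r$ by the pair
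\[\big(I_{pq}(s_r),\ I_{qr}(s_p)\big)\in S^1\times S^1.\]
By Ramsey's theorem, if $k$ is large enough there are five indices all of whose triples have the same colour $(a,b)$. Renumber them $1,\dots,5$. Then
\[a=I_{13}(s_4)=I_{12}(s_4)I_{23}(s_4)=a^2,\qquad b=I_{24}(s_1)=I_{23}(s_1)I_{34}(s_1)=b^2.\]

Put $z=I_{24}(s_3)$ and $z'=I_{24}(s_3-1)$. We have $I_{24}(s_5)=a$, $I_{24}(s_1)=b$ and $s_1\leq s_3-1<s_3<s_5$. By (\ref{times}), both $(a,z,b)$ and $(a,z',b)$ belong to $\Gamma(S)$. The sandwich condition gives $azb=ab=az'b$.

Now $I_{12}(s_3)=a$ and $I_{45}(s_3)=b$. Step $s_3$ affects only the position $i_3$, which lies in $I_{24}$. So the values of the whole word just before and just after that step are $xaz'by$ and $xazby$, for some $x,y\in S^1$. These are equal, although $i_3$ is critical. This is the required contradiction.

(v) $\Rightarrow$ (i) and (ii). By Corollary~\ref{relational}, it is enough to construct a finite ordered cover; this also proves the last assertion of the theorem. With $k$ as in the definition of bounded alternation, put
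\[w\kappa=\{(w_1\varphi,\dots,w_k\varphi):w\sqsupseteq w_1\sqsupseteq\dots\sqsupseteq w_k\}\subseteq S^k.\]
The chains below a word $uv$ are exactly the termwise products of chains below $u$ and chains below $v$. So $\kappa$ is a homomorphism into the finite semigroup of subsets of $S^k$. We check the conditions of Lemma~\ref{kappa}.

Both $(\bar e\bar f)\kappa$ and $\overline{ef}\,\kappa$ consist of the weakly decreasing $k$-tuples in $(ef)\da$, which gives the first condition.

Since $w\sqsupseteq\bar ew$, we have $(\bar ew)\kappa\subseteq w\kappa$. Let $e=(w\varphi)^+$. For any chain below $w$ we have $(w_j\varphi)^+\leq e$, so prefixing $\bar e$ to each term does not change the values. This gives the reverse inclusion. The dual statement is proved in the same way.

For the third condition, choose a tuple in $w\kappa$ with the largest possible number of changes between consecutive entries, and a chain $w_1\sqsupseteq\dots\sqsupseteq w_k$ that produces it. Two consecutive terms of the chain have the same value. Delete one of them, and place $w$ at the front. The new chain again has length $k$, and it has one more change unless $w\varphi=w_1\varphi$. So every tuple with the largest number of changes begins with $w\varphi$. Hence $w\kappa$ determines $w\varphi$.\eop

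Since $\Gamma(S)$ has at most $(|S|+1)^3$ elements, it can be computed in polynomial time from the tables of $S$. Conditions (ii)--(iv) therefore give the following.

\begin{corol}
The pseudovariety of biunary semigroups generated by the monoids $B_X$, with $X$ finite, consists of the finite Ehresmann semigroups that satisfy the sandwich condition. Membership in it is decidable in polynomial time.
\end{corol}

\section{Omitting the third parameter}\label{third}

By Theorem~\ref{converse}(2), an almost perfect semigroup with $\sigma\cap\mu=\iota$ is determined by a monoid acting by relations on the semilattice of projections. If $\sigma\cap\HP=\iota$, that is, if the semigroup is strictly proper, then its elements also have the coordinates $(a^+,a\sigma,a^*)$. We determine which semigroups have covers of these two kinds.

\begin{theorem}\label{two}
Let $S$ be an Ehresmann semigroup.
\begin{enumerate}
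\item $S$ has a cover on which $\sigma\cap\mu=\iota$ if and only if $\theta$ is injective on each of the sets {\rm(\ref{blocks})}.
\item $S$ has a strictly proper cover if and only if it satisfies the identity {\rm(\ref{identity})}.
\end{enumerate}
In either case $\widehat S$ is such a cover. It is almost perfect, perfect if $S$ is a monoid, finite if $S$ is finite, and isomorphic to a $W$-product with $X=P$.
\end{theorem}

\proof 1. Let $N$ be a cover on which $\sigma\cap\mu=\iota$, and let $a$ and $b$ lie in one of the sets (\ref{blocks}). Lifting the $x_i$ and the projections gives $\sigma$-related preimages of $a$ and $b$. If $a\theta=b\theta$, these preimages are also $\mu$-related, so $a=b$.

Conversely, suppose that $\theta$ is injective on these sets. Then $(a,t)\mapsto(t,a\theta)$ embeds $\widehat S$ in $T\times B_P$. So $\widehat S$ is ordered, and $\sigma\cap\mu=\iota$ on $\widehat S$. Its remaining properties follow from Proposition~\ref{ST} and Theorem~\ref{converse}(2).

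2. In any Ehresmann semigroup, put $s=xy^+z$ and $s'=s^+xzs^*$. Then $s=s^+ss^*\preceq s'$. Hence $s\mathrel{\sigma}s'$ and $s^+\leq(s')^+\leq s^+$, and dually $s^*=(s')^*$. So every strictly proper semigroup satisfies (\ref{identity}), as do its homomorphic images.

Conversely, assume (\ref{identity}). Then $xey\in P(xy)P$ for all $x,y\in S$ and $e\in P$, and the same is trivially true if one of $x,y$ is replaced by $1$. By transitivity, $a\preceq b$ in $S$ implies $a\in PbP$, and therefore $a=a^+ba^*$. So each element $a$ of the set (\ref{blocks}) equals $a^+x_1\cdots x_na^*$. Thus $\widehat S$ is strictly proper. Since $\mu\subseteq\HP$, part 1 applies.\eop

A single ample identity implies (\ref{identity}), since it gives $xy^+z=(xy)^+xz$. So part 2 applies, for instance, to the monoids of partial transformations with domain and range.

\section{Examples}\label{examples}

Let $C$ be a monoid and $c\in C$. On the set
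\[M(C,c)=\{1,e\}\cup(\{0,1\}\times C\times\{0,1\})\]
let $1$ be an identity, let $e^2=e$, and put
\[(i,g,j)(k,h,l)=(i,\,g\,c^{\max(j,k)}h,\,l),\qquad e(i,g,j)=(1,g,j),\qquad(i,g,j)e=(i,g,1).\]
The triples form a Rees matrix semigroup, and associativity of the whole is immediate. Take $1$ and $e$ as the projections. Put $(i,g,j)^+=e^i$ and $(i,g,j)^*=e^j$, where $e^0=1$. Then $M(C,c)$ is an Ehresmann monoid, and $(i,g,j)\theta$ depends only on $i$ and $j$.

\begin{example}\label{ten}
There is an Ehresmann monoid with ten elements that has no finite almost perfect cover.
\end{example}

\proof Let $C=\{1,c\}$ be the group of order two, and put $v=(0,1,0)$. Then $v^2=v$. The element $z=vev=(0,c,0)$ differs from $v$, while $vevev=v$. The monoid $\Gamma(M(C,c))$ contains
\[(v,v,v)(e,e,1)(v,v,v)(e,1,1)(v,v,v)=(v,z,v).\]
Since $vzv=z\neq vv$, the sandwich condition fails.\eop

\begin{example}\label{unordered}
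There is a finite Ehresmann monoid that has a finite perfect cover, although it is not ordered and has no cover on which $\sigma\cap\mu=\iota$.
\end{example}

\proof Start with the free monoid on $x,y,c$, and collapse to zero all words that are not factors of $xx$, $yy$, $xcx$ or $ycy$. These four words are annihilated on both sides by every generator. We may therefore identify $xx$ with $ycy$, and $yy$ with $xcx$, without further consequences. Call the resulting monoid $C$.

In $M(C,c)$, put $p=(0,x,0)$ and $q=(0,y,0)$. Then $qq=pep\preceq pp=qeq\preceq qq$ and $pp\neq qq$, so the monoid is not ordered. The distinct elements $pp$ and $pep$ of $PpPpP$ have the same image under $\theta$, so the condition in Theorem~\ref{two}(1) fails.

A word consisting only of projections changes its value at most once along a chain of insertions. Any other word has a value of the form
\[(i,\ g_1c^{\delta_1}g_2\cdots c^{\delta_{n-1}}g_n,\ j).\]
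Insertions leave the $g_r$ fixed and can only increase the numbers $i,j,\delta_r\in\{0,1\}$. The middle entry is zero once two of the $\delta_r$ equal $1$. So the value changes at most four times, and Theorem~\ref{finite} applies.\eop

\begin{example}\label{relation}
There is a finite Ehresmann semigroup, generated by one element, that has no strictly proper cover. Hence no free Ehresmann semigroup is strictly proper.
\end{example}

\proof Let $x$ be the relation on $\{1,\dots,8\}$ with arrows
\[1\to3\to6,\qquad2\to4\to7,\qquad1\to5\to7,\qquad3\to8,\qquad4\to8,\qquad8\to8.\]
The domain of $x^2$ contains $3$ and $4$, but not $5$. So $s=x(x^2)^+x$ contains $(1,6)$ and $(2,7)$, but not $(1,7)$. However, $(1,7)\in s^+x^2s^*$. Thus the Ehresmann semigroup generated by $x$ does not satisfy (\ref{identity}). It is an image of every free Ehresmann semigroup, so none of those satisfies (\ref{identity}) either.\eop

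\section{Specialization to restriction semigroups}\label{restriction}

Let $S$ be a restriction semigroup. It satisfies (\ref{identity}), so $\widehat S$ is an almost perfect cover, and is perfect if $S$ is a monoid. As a subalgebra of $S\times T$, it is again a restriction semigroup. By Proposition~\ref{agree}, this is the covering half of \cite[Theorem 1.1]{J}.

If $(e,f)\in a\theta$, then $eaf=(eaf)^+a=ea$, so $f=(ea)^*$. Thus $a\theta$ is the graph of the usual Munn isomorphism $a^+\da\to a^*\da$. Suppose that $S$ is itself almost perfect. Then $\sigma\cap\mu=\iota$, and Theorem~\ref{converse}(2) applies. The relation $\alpha_t$ is the union of the Munn isomorphisms of the members of $t$. By properness it is an isomorphism between ideals of $P$, and it is the action used in \cite{J}.

Conversely, let a monoid $T$ act on a semilattice $E$ by isomorphisms between ideals, written $e\mapsto e^t$. Take $X$ to be the set $E$, ordered as an antichain, and $Y$ the family of principal ideals of $E$. This is a $W$-triple. Its generators are the pairs $\ell(e\da,t)=r(t,e^t\da)$, and they are already closed under multiplication. The map $\ell(e\da,t)\mapsto(t,e^t)$ is an isomorphism onto Jones's product $W(T,E)$. The condition $\Delta\alpha_t\in Y$ says that $T$ acts by isomorphisms between principal ideals. This recovers the other half of his theorem, in both the semigroup and the monoid case.

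\end{document}
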